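\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem,natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\CR}{\mathsf{CR}}
\newcommand{\I}{\mathcal I}
\newcommand{\T}{\mathcal T}
\newcommand{\tr}{\triangleright}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Recovering the Reserve Order]{Recovering the Reserve Order from Pairwise Conflicts: Overlapping Reserves with Any Number of Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider schools whose reserve categories overlap and rank applicants differently. Do\u{g}an, Imamura, and Yenmez (2026) characterize their classify-and-rank mechanism for a given reserve order, and derive the order from behavior for a school with two categories and no open seats. We derive the order for any number of categories, any classification, and schools with open seats. Under basic desiderata and irrelevance conditions, a rule that always settles the simplest conflict between two seat types in the same way must admit students according to one fixed order. This yields a characterization of deferred acceptance based on classify-and-rank in which no axiom refers to an order. Our axioms apply as priorities vary. This cannot be avoided: with priorities held fixed, the two-category theorem fails for every larger number of categories.
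\end{abstract}

\maketitle

\section{Introduction}

A student who qualifies for two reserves is counted toward only one of them, and the choice affects who else is admitted. Reserve systems often settle such choices by fixing an order over the categories. Is an order one convention among many, or does consistent treatment of applicants force it?

\citet{DIY26}, henceforth DIY, study overlapping reserves that have their own priorities. Their \emph{classify-and-rank} rules group categories into classes with a common priority and let the classes select students in a fixed order, subject to filling as many reserved seats as possible. Two of their results bear on our question. Their Theorem~2 characterizes deferred acceptance (DA) based on these rules, but one of its axioms, class precedence, takes the order as given. Their Theorem~3 derives the order, but only for two categories at a school without open seats. It rests on \emph{elementary conflicts}, in which a student eligible for two reserves outranks the marginal student of each. A rule that always sends this student to the same reserve, and that satisfies two irrelevance conditions, selects as a fixed order would.

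Two categories are enough for school choice in Chile, but not for the Indian admission systems that DIY also discuss. A third category raises a new difficulty. Admitting a student can require a chain of reassignments that gives one category a better student and several others a worse one. An elementary conflict only sets one category against another, so it seems to leave open whether two later categories can outweigh an earlier one.

We show that elementary conflicts settle every such chain (Theorem~\ref{thm:main}). When each category has its own ranking and there are no open seats, the five axioms of DIY's Theorem~3, with consistent resolution required of each pair of categories, yield a unique order for any number of categories. The theorem also covers classes with several categories, where one more axiom is needed, and open seats, whose position in the order is derived along with the rest. DIY's rules are the case in which open seats come last (Corollary~\ref{cor:last}). For rules defined at all capacities, anonymity and a standard consistency condition can replace the axiom on conflicts (Corollary~\ref{cor:anon}). We then characterize the associated DA mechanisms without class precedence or any other reference to an order (Theorem~\ref{thm:mech}).

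Our domain differs from DIY's in one respect. They fix the priorities and vary eligibility, whereas we require a rule to be defined whatever rankings the lotteries and examinations produce. The difference matters. With three or more categories and fixed priorities, a rule can satisfy their axioms, follow one order whenever some category is separate from the rest, and still follow no order overall (Proposition~\ref{prop:fixed}).

\textbf{Related Literature.} The closest work is DIY. We take from them the basic axioms, two irrelevance axioms, elementary conflicts, and the idea of deleting students and links until a violation becomes an elementary conflict. Our new step shortens a long chain by adding a student or a link at a chosen rank. As DIY explain, their reserve stage with singleton classes is the sequential category updating rule of \citet{sun25}, whose characterization also starts from a given order. The single-priority benchmark is due to \citet{SY22}.

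\citet{AB21} and \citet{BEK23} describe the maximum priority-respecting outcomes of a single problem, the latter through weighted matchings like those in our proofs. \citet{PSUY24} and \citet{AB21} allow open units to be processed before or after the reserves. \citet{DKPS18} and \citet{NY26} study the effects of changing a given order. \citet{DDY21} characterize rules that fill seats one at a time, without a utilization constraint. In spirit, our result is related to \citet{ergin00}, who derives serial dictatorship in house allocation from efficiency, neutrality, and consistency. Inserting an option between two others, as we do, is a familiar device from proofs of the theorem of \citet{arrow63}. We pass from choice rules to mechanisms with the lifting theorem of \citet{DIY22}.

\section{Model}

\subsection{Setup}

A school has $q$ seats and a finite nonempty set $\T$ of reserve categories. Category $t$ has $r^t\geq1$ reserved seats, and $\sum_t r^t\leq q$. The \textbf{seat types} are the categories and the open type $o$. A given \textbf{classification} partitions $\T$ into \textbf{classes}, and we treat $\{o\}$ as one more class. The set $\I$ of potential students has at least $q+2$ members.

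A \textbf{problem} $p$ specifies a finite applicant set $I\subseteq\I$, the applicants' eligibility, and their priorities. If $i$ is eligible for $t\in\T$, we call $(t,i)$ a \textbf{reserve link} and say that $i$ is linked to $t$. Every applicant is linked to $o$. Each class $B$ has a strict ranking $\succ^B$ of the applicants linked to some type in $B$; it does not rank anyone else. All links and rankings are allowed. Problems in which two classes rank their students alike are thus included, but so are problems in which they do not. For $J\subseteq I$, let $p|_J$ be the restriction of $p$ to $J$.

\subsection{Assignments and Choice Rules}

An \textbf{assignment} $X$ is a set of at most $q$ links in which each student appears at most once and each category $t$ at most $r^t$ times. Student $i$ \textbf{holds} $t$ if $(t,i)\in X$. Let $X_t$ be the set of holders of $t$, let $X_B\coloneqq\bigcup_{t\in B}X_t$, and let $A(X)$ be the set of all admitted students. The other applicants are rejected. Only $q$ limits the number of open seats, so reserves are soft.

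Let $n(p)$ be the largest number of reserved seats that an assignment can fill. An assignment is \textbf{efficient} if it fills $n(p)$ reserved seats and admits $\min\{q,|I|\}$ students. A \textbf{choice rule} $\Psi$ selects an assignment $\Psi(p)$ at every problem.

We also consider schools without open seats, as in Section~5 of DIY. There $q=\sum_tr^t$, the type $o$ is absent, and an assignment is efficient if it fills $n(p)$ reserved seats. A rule for such a school is a \textbf{reserve rule}. For reserve rules, non-wastefulness and every clause about $o$ below are omitted.

\subsection{Mechanisms}

When we discuss mechanisms, $\I$ is finite and there is a finite set $\mathcal S$ of schools, each as above with its own capacities and classification. A \textbf{market} specifies a problem $p_s$ with applicant set $\I$ for each school, and a strict preference over $\mathcal S\cup\{\varnothing\}$ for each student. Write $R_i$ for the weak preference of $i$. A \textbf{mechanism} selects, in every market, an assignment for each school, admitting no student twice. This determines a \textbf{school matching} $\mu:\I\to\mathcal S\cup\{\varnothing\}$. The \textbf{demand} for $s$ is $\mathcal D_s(\mu)\coloneqq\{i:s\mathrel{R_i}\mu(i)\}$.

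A mechanism is \textbf{individually rational} if $\mu(i)\mathrel{R_i}\varnothing$ always holds. It is \textbf{strategy-proof} if no student can obtain an outcome she prefers by misreporting her preference.

\section{Desiderata for Choice Rules}

\subsection{Basic Axioms}

\begin{definition}
A choice rule satisfies the \textbf{basic axioms} if, at every problem $p$, its assignment $X$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Non-wastefulness:} $|A(X)|=\min\{q,|I|\}$.
\item \textbf{Maximum reserve utilization:} if a student with a reserve link is rejected, then $X$ fills $n(p)$ reserved seats.
\item \textbf{Joint priority-respect:} there are no class $B$, rejected student $i$, and $j\in X_B$ such that $i\succ^Bj$ and all of $(X_B\setminus\{j\})\cup\{i\}$ can be seated in the types of $B$.
\end{enumerate}
\end{definition}

These are DIY's desiderata at the level of a school, with open seats under their own criterion. Condition~(ii) is equivalent to their Definition~4 by their Lemma~5. Condition~(iii) implies \textbf{priority-respect}: every holder of a type outranks every rejected student linked to it. The two coincide when classes are singletons.

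For a reserve rule, (ii) is equivalent to efficiency. With open seats, (i) and (ii) are weaker than efficiency, because they leave the routing free when every student with a reserve link is admitted.

\subsection{Irrelevance Axioms}

\begin{definition}
A choice rule satisfies the \textbf{irrelevance axioms} if the following hold.
\begin{enumerate}[label=(\roman*)]
\item \textbf{Irrelevance of rejected students:} the assignment does not change when a rejected student is removed.
\item \textbf{Irrelevance of unused eligibility:} the assignment does not change when a reserve link that it does not use is removed, or when a student who does not hold an open seat is moved to the bottom of $\succ^o$.
\item \textbf{Irrelevance of lower priorities:} if a class $B$ has at least two categories, reordering the students below $i$ in $\succ^B$ does not change whether $i$ holds a type in $B$.
\end{enumerate}
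\end{definition}

The first two conditions are DIY's, except for the clause on open seats. Open eligibility cannot be removed, so a student gives up an unused claim to an open seat by going to the bottom of the ranking. We say that she is \textbf{demoted}. The third condition is new, and it is vacuous when every class is a singleton.

\subsection{Elementary Conflicts}

\begin{definition}\label{def:conflict}
Let $t$ and $t'$ be seat types in different classes. An \textbf{elementary conflict} between them is a problem with distinct students $j,i,i'$ such that:
\begin{enumerate}[label=(\roman*)]
\item the reserve links of $j$ are to $\{t,t'\}\setminus\{o\}$, and every other applicant has at most one reserve link; we call her \textbf{dedicated} to that category, or to $o$ if she has none;
\item each category $v$ has at most $r^v$ dedicated students, with equality if $v\in\{t,t'\}$;
\item $i$ and $i'$ are the lowest-ranked students dedicated to $t$ and $t'$, respectively, and $j$ outranks each of them in the corresponding class; and
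\item if the school has open seats, there are $q+1$ applicants, and under $\succ^o$ those dedicated to $o$ outrank everyone else, except possibly $j$ when $o\in\{t,t'\}$.
\end{enumerate}
\end{definition}

The basic axioms leave two assignments in such a problem (Appendix~\ref{app:conflicts}). Either $j$ takes the place of $i$ at $t$, or she takes the place of $i'$ at $t'$. Everyone else holds the type to which she is dedicated. With two categories and no open seats, Definition~\ref{def:conflict} is DIY's. In general, it adds bystanders who hold the other seat types without competition.

\begin{definition}
A choice rule \textbf{resolves elementary conflicts consistently} if, for any two types in different classes, $j$ holds the same one of them in all elementary conflicts between the two.
\end{definition}

The axiom treats each pair of types separately. It does not require the resolutions to be transitive, or categories in the same class to be treated alike.

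\section{Recovering the Reserve Order}

\subsection{Extended Classify-and-Rank Choice Rules}

A \textbf{class order} $\tr$ is a strict linear order over all classes, including $\{o\}$. Assignment $X$ is \textbf{better} than $Y$ if, in the first class $B$ with $X_B\neq Y_B$, the highest-ranked student in $X_B\mathbin\triangle Y_B$ belongs to $X_B$. An efficient assignment is \textbf{best} if no efficient assignment is better. All best assignments seat the same students in each class.

The \textbf{extended classify-and-rank rule} $\CR^{\tr}$ selects a best assignment. It breaks ties by applying the same comparison to individual categories in a fixed order. By Lemma~1 of DIY, $\CR^{\tr}$ is their classify-and-rank rule when $\{o\}$ is last.

\subsection{Behavioral Foundation}

\begin{theorem}\label{thm:main}
Suppose that $|\T|\geq3$ or $q>\sum_tr^t$. If a choice rule $\Psi$ satisfies the basic axioms and the irrelevance axioms and resolves elementary conflicts consistently, then there is a unique class order $\tr$ such that
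\[
A(\Psi(p))=A(\CR^{\tr}(p))\qquad\text{for every problem }p.
\]
Conversely, $\CR^{\tr}$ satisfies these axioms for every class order. Both statements hold for reserve rules with any number of categories.
\end{theorem}

The proof is in Appendices~\ref{app:cr} and~\ref{app:main}. Problems in which one student is contested by three types show that the pairwise resolutions form a class order. If $\Psi$ departs from this order, some chain of reassignments starting from a rejected student improves its assignment. We take a shortest such chain over all problems. Length one is excluded by priority-respect, and length two by the elementary conflicts. A longer chain can be modified, by inserting a student or a link, so that every assignment available to $\Psi$ violates an axiom or has a shorter improving chain.

\begin{remark}
For a reserve rule with two singleton classes, chains have length at most two, and the proof only removes students and links. It therefore applies with fixed priorities and gives back DIY's Theorem~3.
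\end{remark}

Conflicts between a reserve and the open type distinguish two familiar policies. If $j$ takes the open seat, the reserve is granted over and above open competition. A rule treats reserves as \textbf{minimum guarantees} if $j$ takes the reserved seat in all such conflicts.

\begin{corollary}\label{cor:last}
For any capacities and any number of categories, a choice rule that satisfies the axioms of Theorem~\ref{thm:main} and treats reserves as minimum guarantees admits the same students as DIY's classify-and-rank rule, for a unique order of the reserve classes. Each of their rules has these properties.
\end{corollary}

Consistent resolution can itself be derived. Let $\I$ be infinite, and consider a family containing one choice rule for each $(q,r)$ with $r\in\mathbb Z_+^{\T}$ and $\sum_tr^t\leq q$. The family is \textbf{anonymous} if renaming the applicants renames the assignment accordingly. It is \textbf{capacity-consistent} if two changes leave all remaining students in their seats, provided that $\sum_tr^t\leq q$ still holds afterward. The first lowers $r^t$ by one for a category that is not full. The second removes an admitted student with her seat, lowering $q$ by one, and also $r^t$ if she holds category $t$.

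\begin{corollary}\label{cor:anon}
Consider an anonymous and capacity-consistent family whose members with all $r^t\geq1$ satisfy the basic axioms and the irrelevance axioms. There is a single class order $\tr$ such that each of those members admits the same students as $\CR^{\tr}$.
\end{corollary}

\subsection{Characterization of Deferred Acceptance}

Given a class order $\tr_s$ for each school, run student-proposing DA \citep{GS62}, letting each school keep the students whom $\CR^{\tr_s}$ admits. At the resulting school matching $\mu$, give seat types according to $\CR^{\tr_s}(p_s|_{\mathcal D_s(\mu)})$. We call this \textbf{DA based on} $(\tr_s)_s$. It is DIY's mechanism when open seats are last at every school.

\begin{definition}
A mechanism is \textbf{local} if the assignment of each school $s$ is the same in any two markets whose outcomes give the same restricted problem $p_s|_{\mathcal D_s(\mu)}$.
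\end{definition}

Under locality, a school can explain its admissions using only the eligibility and priorities of the students who demand it. Any problem arises as $p_s|_{\mathcal D_s(\mu)}$ under an individually rational mechanism: let its applicants accept only $s$ and let the other students accept nothing. A local and individually rational mechanism thus induces a choice rule $\Psi_s$ at each school. We say that the mechanism satisfies an axiom on choice rules if every $\Psi_s$ does. For the basic axioms, this gives DIY's requirements on matchings.

\begin{theorem}\label{thm:mech}
Suppose that each school has at least three categories or at least one unreserved seat. Consider a mechanism that is individually rational, strategy-proof, and local, satisfies the basic axioms and the irrelevance axioms, and resolves elementary conflicts consistently. There is a unique profile of class orders such that the mechanism induces, in every market, the same school matching as DA based on that profile. Conversely, DA based on any profile has all of these properties.

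If reserves are also required to be minimum guarantees, the same statements hold for profiles with open seats last, that is, for DIY's mechanisms, without the condition on schools.
\end{theorem}

DIY's Theorem~2 identifies the mechanism that belongs to a given profile of orders. Theorem~\ref{thm:mech} identifies the whole family and derives the orders. In exchange, its axioms compare problems, whereas class precedence can be checked one problem at a time.

\section{Limits of the Foundation}

We first show that the rankings of different classes must be allowed to vary separately.

\begin{example}\label{ex:shared}
Three categories $t_1,t_2,t_3$ have one seat each and share one priority ranking. There are no open seats. Process the students in priority order. Give each the first of $t_1,t_2,t_3$ that keeps the commitments extendable to an efficient assignment, and reject her if there is none.

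This rule maximizes a fixed lexicographic order over efficient assignments, so it is unaffected by removing rejected students or unused links. It respects priorities. In every elementary conflict, $j$ moves before $i$ and $i'$ and takes the category with the lower index. The only candidate order is therefore $t_1\tr t_2\tr t_3$.

Now link $t_1$ to $u_0,u_1$, link $t_3$ to $u_1,u_2$, and link $t_2$ to $u_2,u_3$, where $u_2\succ u_1\succ u_0\succ u_3$. The rule gives $t_2$ to $u_2$ and rejects $u_3$. Classify-and-rank gives $t_1$ to $u_1$ and rejects $u_0$. Merging categories does not help, because a class containing both categories of a conflict would always admit the higher-ranked of $i$ and $i'$.
\end{example}

The example works for any fixed common priority, so DIY's Theorem~3 does not extend as stated to three categories. Nor can the fixed-priority statement be repaired by adding conflicts among a bounded number of categories.

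\begin{proposition}\label{prop:fixed}
Let there be $m\geq3$ categories, each a singleton class with one seat, and finitely many potential students. There are fixed priorities, an order $\tr$, and a reserve rule on the problems with those priorities such that:
\begin{enumerate}[label=(\roman*)]
\item the rule satisfies the basic axioms and the irrelevance axioms;
\item it admits the same students as $\CR^{\tr}$ whenever some category shares no eligible applicant with the others, and hence resolves elementary conflicts consistently; and
\item no order reproduces its admissions at all problems.
\end{enumerate}
\end{proposition}

The next example shows that irrelevance of lower priorities cannot be dropped. It reflects the contrast between leximax and leximin in social choice \citep{DG77}.

\begin{example}
Take classes $B=\{t_1,t_3\}$ and $\{t_2\}$, in that order, with one seat per category and no open seats. Change the comparison in $B$: let $X$ be better than $Y$ if the \emph{lowest}-ranked student in $X_B\mathbin\triangle Y_B$ belongs to $Y_B$. By the proof of Lemma~\ref{lem:axioms}, the resulting rule satisfies all the other axioms and resolves conflicts in favor of $B$.

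Link each $t_\ell$ to $u_{\ell-1}$ and $u_\ell$, and let $u_2\succ^Bu_1\succ^Bu_3\succ^Bu_0$. Class $B$ seats $\{u_1,u_3\}$ if $u_0$ is rejected, $\{u_0,u_2\}$ if $u_3$ is rejected, and $\{u_0,u_3\}$ otherwise. The modified rule rejects $u_0$, while classify-and-rank rejects $u_3$.
\end{example}

Finally, both the bystanders in Definition~\ref{def:conflict} and the first sentence of Theorem~\ref{thm:main} are needed.

\begin{example}
Let all classes be singletons. Use $\CR^{\tr}$ when $n(p)=\sum_tr^t$ and $\CR^{\tr'}$ otherwise. The changes described in the irrelevance axioms preserve $n(p)$, so this rule satisfies them as well as the basic axioms.

With three categories, let $\tr$ and $\tr'$ differ only by exchanging two adjacent categories. The rule is consistent across conflicts in which the remaining categories have no applicants, but it follows no single order.

With two categories and $q=r^{t_1}+r^{t_2}$, let $t_1\tr t_2\tr o$ and $t_2\tr'o\tr't_1$. Every pair is resolved consistently, but the resolutions form a cycle: $t_1$ prevails over $t_2$, $t_2$ over $o$, and $o$ over $t_1$.
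\end{example}

\section{Conclusion}

Under our axioms, a policymaker who decides, for each pair of seat types, where to count a student who qualifies for both has decided every admission. The decisions must form an order, and the resulting admissions are those of classify-and-rank, with open seats placed somewhere in that order. Two things remain undetermined. As in DIY, the results identify who is admitted rather than every seat label. The classification also remains an input, and Example~\ref{ex:shared} shows that pairwise conflicts alone do not characterize classify-and-rank when distinct classes are always tied to one ranking.

\begin{thebibliography}{99}

\bibitem[Arrow(1963)]{arrow63} Arrow, K.~J. 1963. \emph{Social Choice and Individual Values}, 2nd ed. New York: Wiley.

\bibitem[Aziz and Brandl(2021)]{AB21} Aziz, H., and F.~Brandl. 2021. ``Efficient, Fair, and Incentive-Compatible Healthcare Rationing.'' arXiv:2102.04384.

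\bibitem[Banerjee et~al.(2023)]{BEK23} Banerjee, S., M.~Eichhorn, and D.~Kempe. 2023. ``Allocating with Priorities and Quotas: Algorithms, Complexity, and Dynamics.'' arXiv:2204.13019.

\bibitem[d'Aspremont and Gevers(1977)]{DG77} d'Aspremont, C., and L.~Gevers. 1977. ``Equity and the Informational Basis of Collective Choice.'' \emph{Review of Economic Studies} 44: 199--209.

\bibitem[Do\u{g}an, Do\u{g}an, and Y{\i}ld{\i}z(2021)]{DDY21} Do\u{g}an, B., S.~Do\u{g}an, and K.~Y{\i}ld{\i}z. 2021. ``Lexicographic Choice under Variable Capacity Constraints.'' \emph{Journal of Public Economic Theory} 23. arXiv:1910.13237.

\bibitem[Do\u{g}an, Imamura, and Yenmez(2022)]{DIY22} Do\u{g}an, B., K.~Imamura, and M.~B. Yenmez. 2022. ``Market Design with Deferred Acceptance: A Recipe for Policymaking.'' arXiv:2209.06777.

\bibitem[Do\u{g}an, Imamura, and Yenmez(2026)]{DIY26} Do\u{g}an, B., K.~Imamura, and M.~B. Yenmez. 2026. ``Overlapping Reserves without a Common Priority: Theory and an Application to School Choice in Chile.'' arXiv:2610.28471.

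\bibitem[Dur et~al.(2018)]{DKPS18} Dur, U., S.~D. Kominers, P.~A. Pathak, and T.~S\"onmez. 2018. ``Reserve Design: Unintended Consequences and the Demise of Boston's Walk Zones.'' \emph{Journal of Political Economy} 126: 2457--2479.

\bibitem[Ergin(2000)]{ergin00} Ergin, H.~\.{I}. 2000. ``Consistency in House Allocation Problems.'' \emph{Journal of Mathematical Economics} 34: 77--97.

\bibitem[Gale and Shapley(1962)]{GS62} Gale, D., and L.~S. Shapley. 1962. ``College Admissions and the Stability of Marriage.'' \emph{American Mathematical Monthly} 69: 9--15.

\bibitem[Noda and Yago(2026)]{NY26} Noda, S., and A.~Yago. 2026. ``The Role of Precedence Order in Matching with Multi-Criteria Admissions.'' arXiv:2607.29139.

\bibitem[Pathak et~al.(2024)]{PSUY24} Pathak, P.~A., T.~S\"onmez, M.~U. \"Unver, and M.~B. Yenmez. 2024. ``Fair Allocation of Vaccines, Ventilators and Antiviral Treatments: Leaving No Ethical Value Behind in Healthcare Rationing.'' \emph{Management Science} 70.

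\bibitem[S\"onmez and Yenmez(2022)]{SY22} S\"onmez, T., and M.~B. Yenmez. 2022. ``Affirmative Action in India via Vertical, Horizontal, and Overlapping Reservations.'' \emph{Econometrica} 90: 1143--1176.

\bibitem[Sun(2025)]{sun25} Sun, Z. 2025. ``A Fair and Optimal Approach to Sequential Healthcare Rationing.'' Cited as described in Do\u{g}an, Imamura, and Yenmez (2026).

\end{thebibliography}

\appendix

\section{Properties of Extended Classify-and-Rank}\label{app:cr}

Fix a class order $\tr$ and a problem $p$. List the $M$ pairs $(B,i)$ with $i$ linked to a type in $B$, first by $\tr$ and then by $\succ^B$. If $(B,i)$ is the $\ell$th pair, set $w(t,i)\coloneqq2^{M-\ell}$ for $t\in B$. Let $W(X)$ be the total weight of $X$. Then $W(X)<2^M$, and $X$ is better than $Y$ exactly when $W(X)>W(Y)$. Equal weights imply that $X_B=Y_B$ for every $B$.

\begin{lemma}\label{lem:axioms}
$\CR^{\tr}$ satisfies the basic axioms and the irrelevance axioms.
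\end{lemma}

\begin{proof}
Let $X=\CR^{\tr}(p)$. Efficiency gives the first two basic axioms. A violation of joint priority-respect would give an efficient assignment that is better in one class and the same in the others.

After a rejected student or an unused link is removed, $X$ is still efficient. The set of efficient assignments shrinks, and comparisons within it do not change, so $X$ is still chosen. Demoting a student outside $X_o$ can affect only comparisons decided in $\{o\}$. In such a comparison with $Y$, the top student of $X_o\mathbin\triangle Y_o$ is in $X_o$, and she remains on top.

Finally, whether a best assignment seats $i$ in $B$ depends only on the set of efficient assignments and on the list of pairs up to $(B,i)$. Reordering the students below $i$ changes neither.
\end{proof}

The next proof adapts the assignment valuation in Lemma~2 of DIY to any position of the open class.

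\begin{lemma}[Substitutability]\label{lem:subs}
If $J\subseteq I$, then $A(\CR^{\tr}(p))\cap J\subseteq A(\CR^{\tr}(p|_J))$.
\end{lemma}

\begin{proof}
We need this lemma only for schools with open seats. Create $q$ jobs, of which $r^t$ are labelled $t$ for each category. Student $i$ has value $2^M+w(t,i)$ in a job labelled $t$ if she is linked to $t$. In any other job she has value $w(o,i)$ and counts as holding an open seat. A placement of students in distinct jobs thus defines an assignment $X$, and its value is $2^M$ times the number of reserved seats filled, plus $W(X)$.

Every efficient assignment comes from a placement, since none of its open-seat holders is linked to a category with a vacancy. All values are positive. Hence every optimal placement from $J$ defines a best assignment at $p|_J$, and so places exactly the students in $A(\CR^{\tr}(p|_J))$.

Let $\nu$ and $\nu'$ be optimal placements from $J$ and $I$. Suppose that $\nu'$ places $i\in J$ and $\nu$ does not. The component of $\nu\mathbin\triangle\nu'$ containing $i$ is an alternating path starting at $i$. Every other student on it is reached by an edge of $\nu$ and so belongs to $J$. Exchanging $\nu$ and $\nu'$ along the path gives placements from $J$ and $I$ with the same combined value. Both are therefore optimal. The first places $i$, a contradiction.
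\end{proof}

A \textbf{chain} of length $k\geq1$ at an efficient assignment $X$ is a sequence
\[
u_0,\ t_1,\ u_1,\ \ldots,\ t_k,\ u_k
\]
in which the types are distinct, $u_0$ is rejected, $u_\ell$ holds $t_\ell$, and $u_{\ell-1}$ is linked to $t_\ell$. Executing it replaces $u_\ell$ by $u_{\ell-1}$ at each $t_\ell$, and gives an efficient assignment that rejects $u_k$. The chain is \textbf{improving} if this assignment is better than $X$. Every category $t_\ell$ on a chain is full. Otherwise, moving $u_0,\ldots,u_{\ell-1}$ forward and leaving $u_\ell$ in place would fill one more reserved seat.

The \textbf{leading class} of a chain is the first class under $\tr$ that contains one of its types. A \textbf{run} is a maximal block $t_g,\ldots,t_h$ of consecutive types in that class. Its \textbf{entrant} is $u_{g-1}$ and its \textbf{leaver} is $u_h$. Executing the chain adds the entrants to the leading class, removes the leavers, and changes no earlier class. Hence \emph{a chain is improving if and only if some entrant outranks all leavers}.

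\begin{lemma}\label{lem:chain}
If $X$ is efficient and $A(X)\neq A(\CR^{\tr}(p))$, then $X$ has an improving chain.
\end{lemma}

\begin{proof}
Let $Y=\CR^{\tr}(p)$. The two admitted sets have equal size, so there is $v\in A(X)\setminus A(Y)$. Draw an arc $i\to t$ for each $(t,i)\in Y\setminus X$ and an arc $t\to i$ for each $(t,i)\in X\setminus Y$. One arc enters $v$ and none leaves. By flow decomposition, a simple path leads to $v$ from a vertex with more outgoing than incoming arcs.

Suppose that this vertex is a type $t$. Then $|X_t|>|Y_t|$, and $t\neq o$ because efficient assignments have equally many open seats. Replacing the links of $Y$ on the path by those of $X$ then fills $n(p)+1$ reserved seats, which is impossible.

The path therefore starts at a student in $A(Y)\setminus A(X)$ and is a chain at $X$. Let $X'$ result from executing it in $X$, and $Y'$ from undoing it in $Y$. Both are efficient, and $W(X')+W(Y')=W(X)+W(Y)$. Since $Y'$ admits $v$, it is not best. Thus $W(Y')<W(Y)$ and $W(X')>W(X)$.
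\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Throughout, $\Psi$ satisfies the basic axioms and the irrelevance axioms. We first obtain an order from the elementary conflicts, then exclude improving chains, and finally treat problems at which $\Psi$ is not efficient. For reserve rules, $\Psi$ is always efficient, so Lemma~\ref{lem:open} and the last of these steps are unnecessary.

\subsection{The Order Revealed by Elementary Conflicts}\label{app:conflicts}

Call an applicant \textbf{open-only} if she has no reserve link. Call her \textbf{exceptional} if she has a reserve link and outranks some open-only applicant under $\succ^o$.

\begin{lemma}\label{lem:open}
Suppose that $p$ has more than $q$ applicants, of whom exactly $c\coloneqq q-n(p)$ are open-only and at most one is exceptional. Then $\Psi(p)$ is efficient, and every holder of an open seat is open-only or exceptional.
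\end{lemma}

\begin{proof}
Exactly $q$ students are admitted, and at least $c$ of them hold open seats. If a student with a reserve link is rejected, efficiency follows from maximum reserve utilization. Otherwise an open-only student is rejected. Every open-seat holder outranks her, and at most $(c-1)+1$ students do. So again exactly $c$ open seats are held, which is efficiency.

If some open-seat holder is neither open-only nor exceptional, one of the $c$ open-only students is rejected and outranks her. This violates priority-respect.
\end{proof}

In an elementary conflict, $n(p)$ is the number of students dedicated to categories, so Lemma~\ref{lem:open} applies. Each type therefore has as many holders as dedicated students. Only $j$ can hold a type to which she is not dedicated, and only $t$ or $t'$. By priority-respect, $j$ is admitted and displaces the lowest-ranked student dedicated to her type. This gives the two assignments described after Definition~\ref{def:conflict}.

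The better of the two seats $j$ in the earlier class. Together with Lemma~\ref{lem:axioms}, this shows that $\CR^{\tr}$ satisfies all the axioms, and proves the converse part of the theorem.

Say that a class order \textbf{agrees with} $\Psi$ if $\Psi$ seats $j$ in the earlier class in every elementary conflict.

\begin{lemma}\label{lem:order}
Under the hypotheses of Theorem~\ref{thm:main}, exactly one class order agrees with $\Psi$.
\end{lemma}

\begin{proof}
Define a \emph{three-way conflict} as in Definition~\ref{def:conflict}, but with three distinct types, which need not lie in different classes. Write $i_t$ for the lowest-ranked student dedicated to $t$. Elementary and three-way conflicts exist for any choice of types. Indeed, give no dedicated students to the categories not involved, and use open-only students to reach $q+1$ applicants. If $o$ is involved, at most two categories are, so the first sentence of the theorem ensures that some student is dedicated to $o$.

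For types in different classes, say that $t$ \emph{beats} $t'$ if $j$ holds $t$ in their elementary conflicts. By consistent resolution, exactly one of the two beats the other.

In a three-way conflict, the argument above shows that $\Psi$ seats $j$ in one of the three types, say $t$, and rejects $i_t$. Let $t'$ be another of the three, outside the class of $t$. Remove the link of $j$ to the third type, or demote her if that type is $o$. The assignment does not change, and the problem becomes an elementary conflict. Hence
\begin{equation}\label{eq:star}
\text{the type that $j$ holds beats each of the other two outside its class.}
\end{equation}

Suppose that $t$ and $t'$ share a class $B$, and that $t$ beats some $t''\notin B$ while $t''$ beats $t'$. Take a three-way conflict with $i_t\succ^Bi_{t'}$. By \eqref{eq:star}, $j$ holds neither $t'$ nor $t''$. So she holds $t$, and $i_t$ is rejected. But moving $j$ to $t'$ would let $i_t$ replace $i_{t'}$ in $B$, contrary to joint priority-respect.

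Thus whether one type beats another depends only on their classes. By \eqref{eq:star}, the resulting tournament on classes has no cycle of length three. It is therefore a linear order, and it is the only one that agrees with $\Psi$.
\end{proof}

\subsection{Excluding Improving Chains}

\begin{lemma}\label{lem:core}
Suppose that $\tr$ agrees with $\Psi$. Whenever $\Psi(p)$ is efficient, it has no improving chain.
\end{lemma}

\begin{proof}
Suppose otherwise. Among all problems $p$ at which $X=\Psi(p)$ is efficient, and all improving chains $u_0,t_1,\ldots,t_k,u_k$ at $X$, choose one with $k$ smallest. Let $B$ be its leading class, and let $a=u_{g-1}$ be an entrant who outranks all leavers.

\step{Step 1: The shape of a shortest chain.}
Cutting the chain at the end of the run that $a$ enters leaves it improving. That run is therefore $t_g,\ldots,t_k$. We have $g\geq2$, since otherwise the whole chain lies in $B$, and $u_0\succ^Bu_k$ violates joint priority-respect. We may take $u_k$ to be the lowest-ranked holder of $t_k$, as this keeps the chain improving.

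The open type can only be $t_1$ or $t_k$. Indeed, if $t_\ell=o$ with $1<\ell<k$, then $\ell<g$, and $u_0,o,u_\ell,\ldots,t_k,u_k$ is a shorter improving chain.

\step{Step 2: Reducing the problem.}
Remove every rejected student except $u_0$. Remove every unused reserve link except the links $(t_\ell,u_{\ell-1})$. Then demote, one at a time, all students who do not hold an open seat, except the student who enters $o$ along the chain, if there is one. If $u_1$ is to be demoted, demote her last. Call the result $p_0$. By the irrelevance axioms, $\Psi(p_0)=X$. Moreover, $X$ is still efficient and the chain is still improving.

Put
\[
D_\ell\coloneqq X_{t_\ell}\setminus\{u_\ell\},\qquad
K_\ell\coloneqq D_\ell\cup\{u_{\ell-1},u_\ell\}.
\]
A category $t_\ell$ is linked exactly to $K_\ell$, and a category off the chain only to its holders in $X$.

With open seats, $p_0$ has $q+1$ applicants. Its open-only students are the open-seat holders in $X$, with $u_0$ in place of $u_1$ if $t_1=o$. The only exceptional student is $u_1$ if $t_1=o$ and $a$ if $t_k=o$, and there is none otherwise. So Lemma~\ref{lem:open} applies.

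The modifications of $p_0$ below add reserve links only to categories on the chain, which are full, so they do not raise $n$. In each of them, either $X$ or the result of executing the chain remains feasible, so $n$ does not fall. Whenever Lemma~\ref{lem:open} applies to one of them, the assignment chosen by $\Psi$ is therefore efficient and has the following form. Types off the chain have the same holders as in $X$. Each $t_\ell$ has exactly $|D_\ell|+1$ holders, drawn from $K_\ell$ and any student newly linked to $t_\ell$.

We use the following observation about such an assignment.

\begin{quote}
$(\ast)$ Suppose that $t_\ell$ is held only by members of $K_\ell$ for $e\leq\ell\leq h$, and that neither $u_{e-1}$ nor $u_h$ holds a type outside $t_e,\ldots,t_h$. Then either $u_h$ is rejected, or there is a chain $v,t_\ell,u_\ell,\ldots,t_h,u_h$ for some $\ell\geq e$.
\end{quote}

To see this, note that $K_e\cup\cdots\cup K_h$ has one more student than these types have holders, so some member $v$ is rejected. If $v\neq u_h$, then $v\in D_\ell\cup\{u_{\ell-1}\}$ for some $\ell$. All other members of $K_\ell$, including $u_\ell$, must then hold $t_\ell$. In turn $u_{\ell+1}$ must hold $t_{\ell+1}$, and so on.

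\step{Step 3: There is only one run.}
Suppose that there are several, and let $f$ be the leaver of the first. Then $B$ has at least two categories, and $a\succ^Bf$. Obtain $p_1$ from $p_0$ by moving $f$ to the bottom of $\succ^B$. Lemma~\ref{lem:open} applies to $p_1$.

By irrelevance of lower priorities, $a$ does not hold $t_g$ in $\Psi(p_1)$. Hence $t_g,\ldots,t_k$ have the same holders as in $X$. Applying $(\ast)$ to $t_1,\ldots,t_{g-1}$ gives a chain at $\Psi(p_1)$ that ends with $a,t_g,\ldots,t_k,u_k$. Student $a$ is an entrant of this chain, and its leavers are among the original leavers, so it is improving.

By minimality it has length $k$, and so it is $v,t_1,u_1,\ldots,t_k,u_k$ for some $v$. Its initial segment ending at $f$ has a single run, whose leaver is last in $\succ^B$. That segment is a shorter improving chain, a contradiction.

Thus $t_1,\ldots,t_{g-1}$ all belong to classes after $B$.

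\step{Step 4: The run has only one type.}
Suppose that $g<k$, so that $B\neq\{o\}$. Every $d\in D_g$ outranks $a$, since otherwise $u_0,t_1,\ldots,a,t_g,d$ would be a shorter improving chain at $X$.

Problem $p_0$ has at most $q+1$ applicants, so we can add a new student $x$. Link her to $t_g$, and rank her immediately below $a$ in $\succ^B$ and last in $\succ^o$. Call this problem $p_2$. Lemma~\ref{lem:open} applies to it.

If $x$ is rejected, then $\Psi(p_2)=X$. As $x\succ^Bu_k$, the chain $x,t_g,u_g,\ldots,t_k,u_k$ is then improving, and it is shorter because $g\geq2$. Hence $x$ holds $t_g$. By priority-respect, so do all members of $D_g$, which leaves no room for $a$. Now $(\ast)$ applied to $t_1,\ldots,t_{g-1}$ gives a chain at $\Psi(p_2)$ that ends with $a,t_g,x$. It is improving and has length at most $g<k$, a contradiction.

We conclude that $t_k$ is the only type of the chain in $B$, and that $a=u_{k-1}\succ^Bu_k$.

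\step{Step 5: The case $k=2$.}
By priority-respect, $u_0$ ranks below $u_1$ and all of $D_1$ in the class of $t_1$. By Step~1, $u_2$ ranks below $u_1$ and all of $D_2$ in $B$. So $p_0$ is an elementary conflict between $t_1$ and $t_2$, with $j=u_1$. But $X$ seats $u_1$ in $t_1$, whose class comes after $B$. This contradicts the agreement of $\tr$ with $\Psi$.

\step{Step 6: The case $k\geq3$.}
Now $u_1\neq a$. If $t_k\neq o$, then $u_1$ has no link to $B$, so $\succ^B$ does not rank her. If $t_k=o$, she is last in $\succ^o$. Obtain $p_3$ from $p_0$ by linking $u_1$ to $t_k$, if necessary, and placing her immediately above $u_k$ in $\succ^B$. She then ranks below $a$ and all of $D_k$. Let $Z=\Psi(p_3)$.

If $u_1$ does not hold $t_k$ in $Z$, irrelevance of unused eligibility gives $Z=X$. But at $p_3$ the efficient assignment $X$ has the improving chain $u_0,t_1,u_1,t_k,u_k$, of length $2<k$. So $u_1$ holds $t_k$ in $Z$.

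Next, $Z$ rejects $u_k$. Suppose not. The members of $D_k\cup\{u_k\}$ can hold no type other than $t_k$: this is immediate if $t_k=o$, and otherwise Lemma~\ref{lem:open} applies to $p_3$. By priority-respect they all hold $t_k$, as does $u_1$. If $t_k$ is a category, this exceeds its capacity. If $t_k=o$, then $Z$ has more than $q-n(p_3)$ open seats and rejects a student with a reserve link, contrary to maximum reserve utilization.

Obtain $p_4$ from $p_3$ by removing $u_k$ and the link $(t_1,u_1)$; if $t_1=o$, demote $u_1$ instead of removing that link. Then $\Psi(p_4)=Z$. Obtain $p_5$ from $p_4$ by restoring $u_k$ with her link to $t_k$, but now immediately \emph{above} $u_1$ in $\succ^B$, and last in $\succ^o$ if $t_k\neq o$. She still ranks below $a$ and all of $D_k$. The only possible exceptional student at $p_5$ is $a$, so Lemma~\ref{lem:open} applies.

If $u_k$ is rejected at $p_5$, then $\Psi(p_5)=Z$. This violates priority-respect, since $u_1$ holds $t_k$ and now ranks below $u_k$. Hence $u_k$ holds $t_k$, and by priority-respect so do all members of $D_k$. It follows that neither $u_1$ nor $a$ holds $t_k$. Nor does $u_1$ hold $t_1$, as she has lost that link or been demoted.

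We can therefore apply $(\ast)$ to $t_2,\ldots,t_{k-1}$. It gives a chain at $\Psi(p_5)$ that ends with $a,t_k,u_k$ and has length at most $k-1$. This chain is improving, a final contradiction.
\end{proof}

\subsection{Concluding the Proof}

\begin{lemma}\label{lem:final}
If $\tr$ agrees with $\Psi$, then $A(\Psi(p))=A(\CR^{\tr}(p))$ for every $p$.
\end{lemma}

\begin{proof}
Let $X=\Psi(p)$ and $Y=\CR^{\tr}(p)$. If $X$ is efficient, the claim follows from Lemmas~\ref{lem:chain} and~\ref{lem:core}. This settles the case of reserve rules.

With open seats, take a counterexample $p$ with the fewest open-only applicants. Then $X$ is not efficient, so every student it rejects is open-only. By non-wastefulness, there are $u\in A(Y)\setminus A(X)$ and $v\in A(X)\setminus A(Y)$. Student $u$ holds an open seat in $Y$, so $u\succ^ov$. By priority-respect, $v$ then holds some category $t$ in $X$. Obtain $p'$ from $p$ by linking $u$ to $t$ and ranking her last in the class of $t$.

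We claim that $Y$ is best at $p'$. Let $p''$ be $p$ with an auxiliary student $u'$ who is linked to $t$ and ranked last both in the class of $t$ and in $\succ^o$. We evaluate only $\CR^{\tr}$ at $p''$, so $u'$ need not belong to $\I$. By Lemma~\ref{lem:subs}, $\CR^{\tr}(p'')$ rejects $v$. By priority-respect it also rejects $u'$, so it equals $Y$. Replacing $(t,u)$ by $(t,u')$, where present, turns each assignment at $p'$ into one at $p''$. This preserves the number of holders of each type and all comparisons, and it leaves $Y$ unchanged. Both problems have more than $q$ applicants, so the claim follows.

Since $p'$ has fewer open-only applicants, $\Psi(p')$ admits $A(Y)$ and thus rejects $v$. By priority-respect, $u$ does not hold $t$ in $\Psi(p')$. Irrelevance of unused eligibility now gives $\Psi(p')=X$. But $X$ rejects $u$, who has a reserve link at $p'$. So $X$ fills $n(p')\geq n(p)$ reserved seats and is efficient at $p$, a contradiction.
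\end{proof}

Lemmas~\ref{lem:order} and~\ref{lem:final} give the required order. The two resolutions of an elementary conflict admit different students, so any order that reproduces the admissions of $\Psi$ agrees with $\Psi$. Uniqueness then follows from Lemma~\ref{lem:order}. \qed

\section{Remaining Proofs}

Lemmas~\ref{lem:core} and~\ref{lem:final} do not use the condition in the first sentence of Theorem~\ref{thm:main}, and neither does the converse part of that theorem.

\begin{proof}[Proof of Corollary~\ref{cor:last}]
Conflicts that involve only categories exist at all capacities. The proof of Lemma~\ref{lem:order} therefore gives a unique order of the reserve classes that agrees with the rule on those conflicts. Since reserves are minimum guarantees, placing $\{o\}$ last gives an order that agrees with the rule. Apply Lemma~\ref{lem:final}. Conversely, when $\{o\}$ is last, $\CR^{\tr}$ seats $j$ in the reserve in every conflict with $o$.
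\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:anon}]
Take an elementary conflict between $t$ and $t'$ at any capacities with all $r^v\geq1$. If $t'=o$, then $j\succ^oi'\succ^oi$. If neither type is $o$, demote $j$, $i'$, and $i$ in that order to obtain the same ranking without changing the assignment.

Lower each $r^v$ to the number of its holders. Then remove every student other than $j,i,i'$ with her seat. By capacity-consistency, $j$ keeps her type. The resulting problem and capacities depend only on $t$, $t'$, and the names of the three students. By anonymity, the type that $j$ holds is the same in all conflicts between $t$ and $t'$, at all capacities.

Lemma~\ref{lem:order}, applied at any capacities with $q>\sum_vr^v$, shows that these resolutions form a class order. This order agrees with every member of the family that has all $r^v\geq1$. Apply Lemma~\ref{lem:final}.
\end{proof}

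\begin{proof}[Proof of Theorem~\ref{thm:mech}]
We use Theorem~1 of \citet{DIY22} in the following form. Suppose that each school has a map $C_s:2^{\I}\to2^{\I}$, with $C_s(J)\subseteq J$, that is path independent and size monotone. Then a map from preference profiles to school matchings is individually rational, strategy-proof, and always satisfies
\begin{equation}\label{eq:stable}
\mu^{-1}(s)=C_s(\mathcal D_s(\mu))\qquad\text{for every }s
\end{equation}
if and only if it is DA based on $(C_s)_s$. Here path independence is equivalent to substitutability together with invariance to the removal of rejected students, and size monotonicity means that $|C_s(J)|$ is nondecreasing in $J$.

For given class orders and problems $(p_s)_s$, put $C_s(J)\coloneqq A(\CR^{\tr_s}(p_s|_J))$. This map is path independent by Lemmas~\ref{lem:axioms} and~\ref{lem:subs}, and size monotone by non-wastefulness. So DA based on $(\tr_s)_s$ is individually rational and strategy-proof and satisfies \eqref{eq:stable}. By its definition it is local and induces the rules $\CR^{\tr_s}$, which satisfy the remaining axioms.

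Now take a mechanism that satisfies the axioms. Theorem~\ref{thm:main} gives an order $\tr_s$ that describes the admissions of each induced rule $\Psi_s$. For every fixed $(p_s)_s$, the mechanism then satisfies \eqref{eq:stable}, so its school matching is that of DA. The orders are unique because markets in which only $s$ is acceptable reveal the admissions of $\Psi_s$ at every problem. For the last statement of the theorem, use Corollary~\ref{cor:last} in place of Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Let $N=|\I|$, choose distinct students $u_0,\ldots,u_m$, and let $t_m\tr\cdots\tr t_1$. For $\ell<m$, category $t_\ell$ ranks $u_\ell$ first and $u_{\ell-1}$ last in $\I$. Category $t_m$ ranks $u_{m-1}$ first, $u_m$ second, and $u_0$ last.

Give $(t_\ell,i)$ a score of $N^\ell$ times the number of students whom $t_\ell$ ranks below $i$, with one exception: the score of $(t_m,u_{m-1})$ exceeds that of $(t_m,u_m)$ by only
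\[
\delta\coloneqq N^m-N-1.
\]
The rule selects an efficient assignment with the highest total score, breaking ties by a fixed order over assignments. Scores respect each ranking and do not depend on the problem, so (i) holds.

For (ii), suppose that some category shares no eligible applicant with the others. Then every chain omits a category. By Lemma~\ref{lem:chain}, it suffices to show that such a chain raises the score if it is improving. Let $t_h$ be its leading category. If $h<m$, the gain at $t_h$ is at least $N^h$, and the losses elsewhere total at most
\[
\sum_{\ell=1}^{h-1}(N-1)N^\ell=N^h-N.
\]
If $h=m$, the gain is at least $\delta$. Since a category is omitted, the losses total at most $N^m-N-(N-1)N<\delta$.

For (iii), take the applicants $u_0,\ldots,u_m$ and link each $t_\ell$ to $u_{\ell-1}$ and $u_\ell$. An efficient assignment is determined by the student it rejects. Rejecting $u_0$ gives $u_\ell$ to every $t_\ell$. Rejecting $u_h$ instead lowers the score if $0<h<m$, and changes it by $\delta-(N^m-N)=-1$ if $h=m$. So the rule rejects $u_0$, whereas every order with $t_m$ first rejects $u_m$.

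An order with $t_\ell$ first, for $\ell<m$, fails at the elementary conflict between $t_\ell$ and $t_m$ with $j=u_\ell$, $i=u_m$, and $i'=u_0$. That order seats $j$ in $t_\ell$, while by (ii) the rule seats her in $t_m$.
\end{proof}

\end{document}
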